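\documentclass[english,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{statement}{}
\newcommand{\ep}{\hspace*{\fill}$\lozenge$}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}

\title{The Lawrence--Krammer representation of type $D$ is a Magnus module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20F36; Secondary 20C08, 32S40}
\keywords{Artin Group, Magnus Representation, Lawrence--Krammer Representation}

\begin{document}

\begin{abstract}
The faithful representations of the Artin groups of type $D_n$, found by
Cohen and Wales and by Digne, were defined by formulae on the root system.
We construct them homologically, with both parameters free.
They are Magnus modules of a free group with coefficients in a simple
module over the Hecke algebra of type $B_n$.
They therefore occur in the cohomology of a configuration space of three
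points with rank one coefficients, and at roots of unity their composition
factors are of geometric origin.
Changing one monodromy gives irreducible representations of all the
complex braid groups $B(e,e,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

S.~Bigelow \cite{Bigelow} and D.~Krammer \cite{Krammer} proved that the
braid group $B_n$ is linear.
Their representation is one of those that R.~J.~Lawrence \cite{Lawrence}
obtained from the twisted homology of configuration spaces.
Soon afterwards A.~M.~Cohen and D.~B.~Wales \cite{CW} and F.~Digne
\cite{Digne} extended Krammer's matrices to the Artin groups of types $D$
and $E$, and so proved that all Artin groups of finite type are linear.
Their matrices are defined by a recursion over the positive roots.
Lawrence's construction did not accompany this extension, cf.~\cite{PP}.
To my knowledge no homological model has been available outside type $A$.

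This note gives one for the remaining infinite series $D_n$, $n\geq4$.
We use the scheme of M.~L\"udde \cite{Luedde}, in which a quotient of two
groups acts on the homology of the normal subgroup.
He showed that both the Magnus modules and Lawrence's Hecke modules arise
in this way.
Here a Hecke module will serve as the coefficients of a Magnus module.

Let $V$ be the Lawrence--Krammer representation of type $D_n$, with
parameters $q,t$.
Let $N$ be the simple module labelled $((n-2),(2))$ over the Hecke algebra
of type $B_n$, with second parameter $\mu=-tq^2$.
The main result, statement \ref{Main}, is an isomorphism
$$
V\simeq H^1_{\rm par}(F_{n+1},N_{-1/\mu}).
$$
On the right, $F_{n+1}$ is the fundamental group of
$\C\setminus\{z,p_1,\ldots,p_n\}$.
The loops around the $p_i$ act through the Hecke algebra and the loop
around $z$ acts by $-1/\mu$.
The subscript selects the classes that vanish on each of these loops.

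The module $N$ is itself of Lawrence's kind.
Hence $V$ is a subquotient of the cohomology of the space of triples
$(u,v_1,v_2)$ in the punctured plane, twisted by the monodromy of
$$
(u-z)^{a}\,(v_1-v_2)^{-2c}\prod_{k=1}^{2}\Big((v_k-u)^{b}\prod_{i=1}^n(v_k-p_i)^{c}\Big),
\qquad a+b+c=\tfrac12,
$$
where $q=e^{2\pi ic}$ and $-tq=e^{2\pi ib}$ (statement \ref{RankOne}).
We draw three further conclusions.
The representation of type $A$ is a classical Magnus module with Hecke
coefficients (statement \ref{TypeA}).
The module $V$ is the case $e=2$ of a family over the complex braid groups
$B(e,e,n)$ (statement \ref{Complex}).
When $q$ and $t$ are roots of unity, its composition factors occur in the
cohomology of a family of algebraic varieties (statement \ref{Geometric}).

The functor of section \ref{SecMagnus} is known.
It combines the construction of Long and Moody \cite{Long} with Katz's
middle convolution \cite{Katz,DR}, as was done by Hiroe and Negami
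\cite{HN}.
The idea of applying it to $V$ and then inverting it is taken from Katz's
algorithm.
Bigelow and Tian \cite{BT} obtain the representation of type $A$ by a
Long--Moody construction from Burau coefficients, and Negami \cite{Negami}
studies Hecke modules among the values of the functor.
What is new here is the observation that a single convolution turns $V$
into a Hecke module.

Two questions are left unanswered.
The method needs a free normal subgroup, and it gives nothing for $E_6$,
$E_7$, $E_8$.
Nor do we decide whether the representations of $B(e,e,n)$ are faithful
for $e\geq3$.

Until statement \ref{Geometric}, $q$ and $t$ are indeterminates and the
scalars form an algebraically closed field containing $\Q(q,t)$.
Modules are finite dimensional left modules.
We work with cohomology; the homological statements are the duals.

\section{Magnus modules over the annular braid group}\label{SecMagnus}

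Let $\sigma_0,\ldots,\sigma_{n-1}$ generate the braid group on the strings
$z,p_1,\ldots,p_n$.
Let $\Gamma$ be the subgroup that does not permute $z$.
It is the Artin group of type $B_n$ on $\tau=\sigma_0^2$ and
$\sigma_1,\ldots,\sigma_{n-1}$.
Thus $\tau$ commutes with $\sigma_i$ for $i\geq2$, and
$(\tau\sigma_1)^2=(\sigma_1\tau)^2$.
We have $\Gamma=F_n\rtimes B_n$, where $F_n$ is free on $x_1=\tau$ and the
$x_{i+1}=\sigma_ix_i\sigma_i^{-1}$, and
\begin{equation}\label{Artin}
\sigma_i^{-1}x_j\sigma_i=
\begin{cases}
x_ix_{i+1}x_i^{-1},& j=i,\\
x_i,& j=i+1,\\
x_j,&\text{otherwise}.
\end{cases}
\end{equation}
We abbreviate
$$
Q=x_1\cdots x_n,\qquad
\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n,\qquad
\Theta=Q\Delta^2=(\tau\sigma_1\cdots\sigma_{n-1})^n .
$$
The element $Q$ commutes with $B_n$, and $\Theta$ is central in $\Gamma$.

Adding an unpermuted string $u$ on the left gives the group
$G=F_{n+1}\rtimes\Gamma$.
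Its free generators $y_0,\ldots,y_n$ are the loops of $u$ around
$z,p_1,\ldots,p_n$, and they obey (\ref{Artin}) with $i\geq0$.
Let $M$ be a $\Gamma$ module and $\lambda\neq0$ a scalar.
We make $M$ into a $G$ module $M_\lambda$ by
$$
y_0\mapsto\lambda,\qquad \tau\mapsto1,\qquad
y_i\mapsto x_i,\qquad\sigma_i\mapsto\sigma_i\qquad(i\geq1).
$$
This amounts to forgetting $z$, except for its linking number with $u$.
The quotient $\Gamma=G/F_{n+1}$ acts on $H^1(F_{n+1},M_\lambda)$ by
$(gc)(y)=g\,c(g^{-1}yg)$.

A cocycle $c\in Z^1(F_n,M)$ is the same as the tuple of its values
$c_j=c(x_j)$.
The group $B_n$ acts on these tuples by the same rule, that is, by the
braid valued Burau matrices of \cite{Luedde}.
In particular $(\sigma_ic)_{i+1}=\sigma_ic_i$, and
$(\sigma_ic)_j=\sigma_ic_j$ for $j\neq i,i+1$.
There are $B_n$ linear maps
$$
M\stackrel{\delta}{\longrightarrow}Z^1(F_n,M)\stackrel{\omega}{\longrightarrow}M,
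\qquad(\delta m)_j=(x_j-1)m,\qquad\omega(c)=c(Q),
$$
with $\omega\delta=Q-1$.
For $m\in M$ define the cocycle $E_i(m)$ by
\begin{equation}\label{Ei}
E_i(m)_j=
\begin{cases}
(x_j-1)m,& j<i,\\
(\lambda x_i-1)m,& j=i,\\
\lambda(x_j-1)m,& j>i.
\end{cases}
\end{equation}
The sum $\omega(c)=\sum_jx_1\cdots x_{j-1}c_j$ telescopes for this
cocycle, and gives
\begin{equation}\label{omegaE}
\omega E_i(m)=(\lambda Q-1)m .
\end{equation}

\begin{statement}[cf.~\cite{DR,HN}]\label{Formula}
For $\lambda\neq1$ there is a $B_n$ linear isomorphism
$H^1(F_{n+1},M_\lambda)\simeq Z^1(F_n,M)$, under which
\begin{equation}\label{xi}
x_i\cdot c=c+E_i(c_i).
\end{equation}
\end{statement}
Every class has a unique representative with $c(y_0)=0$, and $B_n$
preserves this condition.
This gives the isomorphism.

We have $\tau^{-1}y_1\tau=y_0y_1y_0^{-1}$ and
$\tau^{-1}y_0\tau=(y_0y_1)y_0(y_0y_1)^{-1}$.
So $\tau c$ takes the values $(1-\lambda)\lambda c_1$, $\lambda c_1$, $c_j$
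on $y_0$, $y_1$, $y_j$, where $j\geq2$.
Adding the coboundary of $\lambda c_1$ restores the value $0$ on $y_0$ and
yields (\ref{xi}) for $i=1$.

To pass from $i$ to $i+1$ we use
$(\sigma_i^{-1}c)_i=\sigma_i^{-1}c_{i+1}$ and
$\sigma_iE_i(\sigma_i^{-1}m)=E_{i+1}(m)$.
The two cocycles in the last equation agree on $x_j$ for $j\neq i$ by
(\ref{Ei}), and on $Q$ by (\ref{omegaE}).
These elements generate $F_n$.
\ep

The formulae are polynomial in $\lambda$, so they also define an action of
$\Gamma$ for $\lambda=1$.
The conditions $c_j\in(x_j-1)M$ say that $c$ is a coboundary on the cyclic
group generated by any conjugate of an $x_j$.
They are preserved by $B_n$ and by (\ref{xi}).
We obtain the $\Gamma$ module
$$
Z_\lambda(M)=\bigoplus_{j=1}^n(x_j-1)M .
$$
For $\lambda\neq1$ this is $H^1_{\rm par}(F_{n+1},M_\lambda)$.
Its structure over $B_n$ does not depend on $\lambda$.

\begin{statement}\label{Properties}
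\begin{enumerate}
\item The map $\delta:M\to Z_1(M)$ is $\Gamma$ linear.
\item On $Z_\lambda(M)$ we have $\omega(Q\cdot c)=\lambda Q\,\omega(c)$.
\item Suppose $(\tau-1)(\tau-\nu)=0$ on $M$.
Then $x_i\cdot E_i(m)=\lambda\nu E_i(m)$ for $m\in(x_i-1)M$, and
$(\tau-1)(\tau-\lambda\nu)=0$ on $Z_\lambda(M)$.
\end{enumerate}
\end{statement}
1) For $\lambda=1$ we have $E_i=\delta$.
Hence $x_i\cdot\delta m=\delta m+\delta((x_i-1)m)=\delta(x_im)$.

2) Apply $x_n,\ldots,x_1$ to $c$ in turn.
Let $d_i$ be the $i$-th component at the moment when $x_i$ is applied.
By (\ref{Ei}), $d_i=c_i+(x_i-1)\sum_{j>i}d_j$.
So the sums $S_i=\sum_{j\geq i}d_j$ satisfy $S_i=c_i+x_iS_{i+1}$, and
$S_1=\omega(c)$.
Now apply (\ref{omegaE}) to $Q\cdot c=c+\sum_iE_i(d_i)$.

3) The $i$-th component of $E_i(m)$ is $(\lambda\nu-1)m$.
Both claims follow from (\ref{xi}).
\ep

\section{Generalities on the Lawrence--Krammer representation}

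The positive roots of type $D_n$ are the $\varepsilon_j\pm\varepsilon_i$
with $i<j$.
The simple roots are $\alpha'=\varepsilon_2+\varepsilon_1$ and
$\alpha_i=\varepsilon_{i+1}-\varepsilon_i$.
Let $V$ have a basis $e_\beta$ indexed by the positive roots, so that
$\dim V=n(n-1)$.

\begin{statement}[Cohen--Wales, Digne]\label{LK}
There is a unique family $f_\alpha(\beta)\in t\,\Q[q^{\pm1}]$, for simple
roots $\alpha$ and positive roots $\beta$, with $f_\alpha(\alpha)=tq^2$,
such that
\begin{equation}\label{LKformula}
\sigma_\alpha e_\beta=f_\alpha(\beta)e_\alpha+
\begin{cases}
0,&\beta=\alpha,\\
e_\beta,&(\alpha,\beta)=0,\\
q\,e_{\beta-\alpha},&(\alpha,\beta)=1,\\
(1-q)e_\beta+e_{\beta+\alpha},&(\alpha,\beta)=-1
\end{cases}
\end{equation}
defines a representation of the Artin group $A(D_n)$.
This representation is faithful.
\end{statement}
Cf.~\cite{CW,Digne}.
The normalisation is that of \cite{Paris}.
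For the uniqueness see also \cite{Castella}.
\ep

By (\ref{LKformula}), $(\sigma_\alpha-1)(\sigma_\alpha+q)$ maps $V$ into
the line through $e_\alpha$.
So $tq^2$ is a simple eigenvalue of $\sigma_\alpha$, with eigenvector
$e_\alpha$, and the other eigenvalues are $1$ and $-q$.

The change of sign of $\varepsilon_1$ permutes the positive roots and
exchanges $\alpha_1$ with $\alpha'$.
By uniqueness it preserves the family $f_\alpha(\beta)$.
Let $\tau$ act on $V$ by this permutation of the basis, and let $\sigma_i$
act as $\sigma_{\alpha_i}$.
Then $\tau^2=1$, and $\tau\sigma_1\tau=\sigma_{\alpha'}$ commutes with
$\sigma_1$.
So $V$ is a $\Gamma$ module, from which the action of $A(D_n)$ is read
off.
This expresses the isomorphism
$\Gamma/\langle\!\langle\tau^2\rangle\!\rangle\simeq A(D_n)\rtimes\Z/2$,
cf.~\cite{Allcock}.

Let $A\leq V$ be spanned by the $e_{\varepsilon_j-\varepsilon_i}$.
This is the Lawrence--Krammer representation of $B_n$.
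We call a scalar \emph{free of $t$} if it is algebraic over $\Q(q)$.

\begin{statement}\label{Splitting}
\begin{enumerate}
\item On $A$ we have $Q=(tq^2)^{-1}$ and $\Delta^2=\pm t^2q^{2n}$.
On $V$ we have $\Theta=\pm tq^{2n-2}$.
\item $V=A\oplus H$ over $B_n$, and $Q$ preserves $H$.
The module $H$ has dimension $\binom n2$, satisfies
$(\sigma_i-1)(\sigma_i+q)=0$, and has a trivial composition factor.
The eigenvalues of $\Delta^2$ on $H$ are free of $t$.
\item The map $\delta:V\to Z_1(V)$ is an isomorphism of $\Gamma$ modules,
and $\omega:Z_1(V)\to V$ is bijective.
\end{enumerate}
\end{statement}
1) Put $e=e_{\alpha_1}$.
Any element commuting with $\sigma_1$ preserves the line through $e$.
For $\sigma_{\alpha'}$ this forces $\sigma_{\alpha'}e=e$, by
(\ref{LKformula}).
Hence
$$
x_1x_2\,e=\sigma_{\alpha'}\sigma_1^{-1}e=(tq^2)^{-1}e .
$$
The vector $(\sigma_2\sigma_1)^{-1}e$ is an eigenvector of $\sigma_2$ for
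$tq^2$.
It is thus a multiple of $e_{\alpha_2}$ and is fixed by $\tau$.
Therefore $x_3e=e$.
The $x_j$ with $j>3$ are conjugate to $x_3$ by braids commuting with
$\sigma_1$, so they fix $e$ too.
This gives $Qe=(tq^2)^{-1}e$.

The generators $\sigma_\alpha$ are conjugate.
With the last line of (\ref{LKformula}), this shows that $e$ generates $A$
over $B_n$ and $V$ over $\Gamma$.
So $Q$ and $\Delta^2$ are scalars on $A$, and $\Theta$ is a scalar on $V$.
These scalars lie in $\Q(q,t)$.
On $A$ we have $\det\sigma_i=tq^2(-q)^{n-2}$, which gives
$\Delta^2=\pm t^2q^{2n}$.
The value of $\Theta=Q\Delta^2$ follows.

2) The matrices of the $\sigma_i$ on $V/A$ do not contain $t$ and satisfy
the quadratic relation.
They fix the linear form $e_\beta\mapsto q^{\,\mathrm{height}(\beta)}$.
Take for $H$ the sum of the generalised eigenspaces of $\Delta^2$ for the
eigenvalues free of $t$.
By 1), it is a complement of $A$.

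3) On $H$ we have $Q=\pm tq^{2n-2}\Delta^{-2}$.
So $Q-1=\omega\delta$ is invertible on $H$, and by 1) also on $A$.
Hence $\delta$ is injective.
Since $\tau$ exchanges exactly $n-1$ pairs of basis vectors, each
$(x_j-1)V$ has dimension $n-1$.
Thus $\dim Z_1(V)=n(n-1)=\dim V$, and statement \ref{Properties}(1)
finishes the proof.
\ep

\section{The Hecke module behind the Lawrence--Krammer representation}

From now on
$$
\mu=-tq^2 .
$$
The Hecke algebra $\mathcal H$ of type $B_n$ is the quotient of the group
algebra of $\Gamma$ by
$$
(\tau-1)(\tau-\mu)=0,\qquad(\sigma_i-1)(\sigma_i+q)=0 .
$$
Its parameters $q,\mu$ are algebraically independent.

\begin{statement}[P.~N.~Hoefsmit]\label{Hoefsmit}
The algebra $\mathcal H$ is semisimple.
Its simple modules are labelled by the pairs $(\pi,\rho)$ of partitions
with $|\pi|+|\rho|=n$.
Over the Hecke algebra of $S_n$, the module $(\pi,\rho)$ is isomorphic to
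the one induced from the outer product of the modules $\pi$ and $\rho$.
The element $\Theta$ acts on it by $\mu^{|\rho|}$ times a scalar free of
$t$.
\end{statement}
Cf.~\cite{Hoefsmit,AK}.
In our labelling a single row stands for $\sigma_i\mapsto1$.
\ep

Let $N$ be the module $((n-2),(2))$.
Its dimension is $\binom n2$.

\begin{statement}\label{Recognition}
Let $M$ be an $\mathcal H$ module of dimension $\binom n2$ with a trivial
composition factor over $B_n$.
Suppose that $\Theta$ acts on it by $\mu^2$ times a scalar free of $t$.
Then $M\simeq N$.
\end{statement}
Every constituent $(\pi,\rho)$ has $|\rho|=2$, and so has dimension
$\binom n2\dim\pi\dim\rho$.
Hence $M$ is simple.
By Frobenius reciprocity, the trivial factor makes $\pi$ and $\rho$ single
rows.
\ep

We can now prove the main theorem.

\begin{statement}\label{Main}
For $n\geq4$ there is an isomorphism of $\Gamma$ modules, and hence of
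$A(D_n)$ modules,
$$
V\simeq Z_{-1/\mu}(N)=H^1_{\rm par}(F_{n+1},N_{-1/\mu}).
$$
It carries $H$ onto $\delta N$.
\end{statement}
Put $\lambda=tq^2=-\mu$ and $V'=Z_\lambda(V)$.
In this proof $E_i$ and the dot refer to $V'$.
We first find $N$ inside $V'$.

By statement \ref{Splitting}, $\lambda Q-1$ vanishes on $A$ and preserves
$H$, and $\omega^{-1}(H)=\delta H$.
So (\ref{omegaE}) shows that $E_i(m)\in\delta H$ for all
$m\in(x_i-1)V$.
By (\ref{xi}), $\delta H$ is a $\Gamma$ submodule of $V'$.
Statement \ref{Properties}(3), with $\nu=-1$, gives
$(\tau-1)(\tau-\mu)=0$ on it.
Over $B_n$ it is isomorphic to $H$.
Hence it is an $\mathcal H$ module of dimension $\binom n2$ with a trivial
factor over $B_n$.
Since $\omega$ is bijective, statement \ref{Properties}(2) shows that
$\Theta$ acts on $V'$ by
\begin{equation}\label{ThetaN}
\pm\lambda\,tq^{2n-2}=\pm\mu^2q^{2n-4}.
\end{equation}
By statement \ref{Recognition} we may identify $N$ with $\delta H\leq V'$.

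Next we invert the construction.
For $m\in(x_i-1)V$ the vector $E_i(m)$ lies in $N$.
It is an eigenvector of $x_i$ for $\mu\neq1$, and its $i$-th component is
$(\mu-1)m$.
Together with (\ref{xi}), this shows that $E_i$ maps $(x_i-1)V$
bijectively onto $(x_i-1)\cdot N$.
We obtain a bijection
$$
\Psi:Z_1(V)\longrightarrow Z_{1/\lambda}(N),\qquad
(\Psi c)_i=E_i(c_i)=(x_i-1)\cdot c .
$$
The cocycle $\Psi c$ is the coboundary of the vector $c\in V'$.
So $\Psi$ is $B_n$ linear, and it maps $\delta H=N$ onto $\delta N$.

It remains to compare the two actions of $\tau$.
Put $m=c_1$, so that $x_1m=-m$, and put $w=E_1(m)=(\Psi c)_1$.
In $Z_1(V)$, the element $\tau$ adds $\delta m$ to $c$.
In $Z_{1/\lambda}(N)$, it adds to $\Psi c$ the cocycle with components
\begin{align*}
(\lambda^{-1}x_1-1)\cdot w&=-2w=E_1((x_1-1)m),\\
\lambda^{-1}(x_j-1)\cdot w&=\lambda^{-1}E_j(w_j)=E_j((x_j-1)m),\qquad j\geq2 .
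\end{align*}
This cocycle is $\Psi(\delta m)$.
So $\Psi$ is $\Gamma$ linear.
As $1/\lambda=-1/\mu$, the map $\Psi\delta$ is the required isomorphism.
\ep

\begin{statement}\label{TypeA}
The Lawrence--Krammer representation of $B_n$ is isomorphic to the space
of classes in $H^1(F_n,N)$ that vanish on each of the cyclic groups
$\langle x_i\rangle$.
\end{statement}
That space is $Z_{-1/\mu}(N)/\delta N\simeq V/H\simeq A$.
\ep

The Artin group of type $D_n$ appeared because the product of $\mu$ and
the monodromy around $z$ is $-1$.
Other roots of unity can be used as well.
The complex braid group $B(e,e,n)$ is the kernel of the map
$\Gamma/\langle\!\langle\tau^e\rangle\!\rangle\to\Z/e$ given by
$\tau\mapsto1$, $\sigma_i\mapsto0$, cf.~\cite{BMR}.
In particular $B(2,2,n)=A(D_n)$.

\begin{statement}\label{Complex}
Let $\zeta\neq1$ and $\zeta^e=1$.
Then $Z_{\zeta/\mu}(N)$ is an irreducible representation of $B(e,e,n)$ of
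dimension $n(n-1)$.
Its restriction to $B_n$ is $A\oplus H$, and so is faithful.
\end{statement}
By statement \ref{Properties}(3) we have $(\tau-1)(\tau-\zeta)=0$, so
$\tau^e=1$.
The structure over $B_n$ is independent of $\zeta$.
It is $A\oplus H$ with $H=\delta N$, by statement \ref{Main}.

By (\ref{ThetaN}), $Q-1$ is invertible on $N$, so $\omega$ is injective on
$H$.
The element $\Theta$ commutes with $\Delta^2$ and therefore preserves $H$.
By statement \ref{Properties}(2) it acts there by $\pm\zeta\mu q^{2n-4}$.

Suppose that $tq^2$ is not an eigenvalue of the $\sigma_i$ on some
composition factor $M$ over $\Gamma$.
Then all elements of $\Gamma$ have determinant free of $t$ on $M$.
The determinant of $\Delta^2$ shows that $M$ receives no contribution from
$A$.
So $\Theta$ acts on $M$ by $\pm\zeta\mu q^{2n-4}$, which is impossible.
Since the eigenvalue $tq^2$ is simple, the module is irreducible over
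$\Gamma$.

By Clifford's theorem, its constituents over $B(e,e,n)$ are conjugate
under powers of $\tau$.
As $\tau$ commutes with $\sigma_2$, each of them carries the eigenvalue
$tq^2$ of $\sigma_2$.
So there is only one.
\ep

Modules of this dimension also occur over the cyclotomic
Birman--Murakami--Wenzl algebras of level two \cite{HO}; we do not compare
them here.
For $e\geq3$ our modules are smaller than Marin's Krammer representations
\cite{Marin}, which have dimension $e\binom n2$.

\section{Rank one coefficients over $F_{n+1,3}$}

Following \cite{Luedde}, let $F_{k,m}$ be the fundamental group of the
space $Y_{k,m}$ of $m$ ordered distinct points in the plane with $k$
punctures.
This space is aspherical, and $F_{k,m}$ is an iterated semidirect product
of $m$ free groups.
Add two more unpermuted strings $v_1,v_2$ to $G$ and call the resulting
group $\hat G$.
Then
$$
\hat G/F_{n+2,2}=G,\qquad\hat G/F_{n+1,3}=\Gamma .
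$$
Write $\lk$ for linking numbers, summed over both strings $v_k$ and over
all strings $p_i$ where these occur.
We use the character
$$
\chi_0=s_u^{\,\lk(v,u)}\,s_z^{\,\lk(v,z)}\,s_p^{\,\lk(v,p)}\,q^{-2\lk(v_1,v_2)}
$$
of $\hat G$.
The half twist of $v_1$ and $v_2$, suitably rescaled, is an involution of
the $G$ module $H^2(F_{n+2,2},\chi_0)$.

Let $\mathsf M(s)$ be the Verma module over $U_{\sqrt q}(\mathfrak{sl}_2)$
of highest weight $\ell$, where $s=q^\ell$.
A vector in a tensor product has level $m$ if its weight lies $m$ simple
roots below the highest weight.
We normalise the $R$-matrices to fix products of highest weight vectors.
The orientation is such that the full twist acts on singular vectors of
level $m$ in $\mathsf M(s_1)\otimes\cdots\otimes\mathsf M(s_k)$ by
\begin{equation}\label{Twist}
(s_1\cdots s_k)^m\,q^{-m(m-1)} .
\end{equation}

\begin{statement}[Schechtman--Varchenko, Kohno, Martel]\label{SV}
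Let $q,s_u,s_z,s_p$ be generic.
Then one eigenspace of the involution on $H^2(F_{n+2,2},\chi_0)$ is
isomorphic over $G$ to the space $W$ of singular vectors of level two in
$$
\mathsf M(s_u)\otimes\mathsf M(s_z)\otimes\mathsf M(s_p)^{\otimes n}.
$$
The other eigenspace arises from it by $q\mapsto-q$, the $s$ being kept
fixed.
\end{statement}
This is the comparison of Lawrence's modules with those of the quantum
group, cf.~\cite{SV,Kohno}, and \cite{Martel} for several colours.
The substitution $q\mapsto-q$ fixes $\chi_0$ and changes the sign of the
involution.
\ep

\begin{statement}\label{Lawrence}
Let $s_u=-tq$, $s_z=1$, $s_p=q$.
Then $H^j(F_{n+2,2},\chi_0)=0$ for $j\neq2$.
The $G$ module $L=H^2(F_{n+2,2},\chi_0)$ has $N_1$ as a composition
factor.
The eigenvalues of $y_0$ on $L$ are among $1$, $-tq$, $t^2$.
\end{statement}
Suppose that a free group of rank $r$ acts on a module $M$, and that $y-1$
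is invertible for one of its free generators $y$.
Then $H^0=0$ and $H^1\simeq M^{r-1}$, compatibly with change of scalars.
We apply this twice, with $y$ the loop around $u$.
The loop of $v_2$ acts by $s_u$.
The loop of $v_1$ acts on the resulting $H^1$ with eigenvalues $s_u$ and
$s_u^2q^{-2}$.
Indeed, it acts by $s_u$ on the coefficients, and the computation of
$\tau$ in statement \ref{Formula}, with $\lambda=s_u$ and $x_1=q^{-2}$,
gives the further factors $1$ and $s_uq^{-2}$.
Neither eigenvalue is $1$.
So the cohomology is concentrated in degree two.
Moreover $L$, together with its involution, is a specialisation of the
generic module.

The parameter $s_u$ remains generic.
For a module $X$ in category $\mathcal O$, the singular vectors of level
two in $\mathsf M(s_u)\otimes X$ correspond to the vectors of level two in
$X$.
The correspondence takes the coefficient of the highest weight vector of
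$\mathsf M(s_u)$, and its inverse has denominators in $s_u$ and $q$ only.
So $W$ specialises as well, and the passage to singular vectors is exact
in $X$.
By statement \ref{SV} and the Brauer--Nesbitt theorem, the composition
factors of the specialised $W$ occur in $L$.
The eigenvalues of $y_0$ are read off from (\ref{Twist}) for the strings
$u,z$, with $m=0,1,2$.

After the specialisation, $\mathsf M(s_z)$ has the trivial module as a
quotient, and $\mathsf M(s_p)$ has the two dimensional module $\mathsf V$
as a quotient.
So $W$ maps onto the space $W'$ of singular vectors of level two in
$\mathsf M(s_u)\otimes\mathsf V^{\otimes n}$.
It has dimension $\binom n2$, and $G$ acts on it by forgetting $z$.
The $\sigma_i$ are diagonalisable with eigenvalues $1,-q$.
The loop of $u$ around $p_1$ is diagonalisable with eigenvalues $1$ and
$s_uq=\mu$.
Thus $W'$ is an $\mathcal H$ module.
By (\ref{Twist}), $\Theta$ acts on it by $\mu^2q^{2n-4}$.
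The simple summand of highest weight $n$ in $\mathsf V^{\otimes n}$
provides a vector fixed by $B_n$.
Statement \ref{Recognition} identifies $W'$ with $N$, that is, with $N_1$
as a $G$ module.
\ep

With these values of $s_u,s_z,s_p$ we put
$$
\chi=(tq^2)^{-\lk(u,z)}\,\chi_0 .
$$
This is the monodromy of the function displayed in the introduction.

\begin{statement}\label{RankOne}
We have $H^j(Y_{n+1,3},\chi)=0$ for $j\neq3$.
The Lawrence--Krammer representation $V$ of type $D_n$ is a subquotient of
the $\Gamma$ module $H^3(Y_{n+1,3},\chi)$.
\end{statement}
Let $L'$ be $L$ twisted by $(tq^2)^{-\lk(u,z)}$.
By statement \ref{Lawrence} and the Hochschild--Serre spectral sequence,
$$
H^{j+2}(F_{n+1,3},\chi)\simeq H^j(F_{n+1},L').
$$
The eigenvalues of $y_0$ on $L'$ are among $(tq^2)^{-1}$, $-q^{-1}$,
$tq^{-2}$.
So $H^0(F_{n+1},-)$ vanishes on all subquotients of $L'$, and
$H^1(F_{n+1},-)$ is exact on them.
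One of these subquotients is $N_{-1/\mu}$.
By statement \ref{Main}, its $H^1$ contains $V$.
\ep

\begin{statement}\label{Geometric}
Specialise $q,t$ to any nonzero complex numbers.
Then every composition factor of the $\Gamma$ module $V$ occurs in
$H^*(Y_{n+1,3},\chi)$.
If $q$ and $t$ are roots of unity, every such factor occurs in the
monodromy of the ordinary cohomology of a smooth family of algebraic
threefolds.
\end{statement}
The group $F_{n+1,3}$ has a finite free resolution \cite{Luedde}.
So its cohomology with coefficients $\chi$ is computed by a finite free
complex over $\Z[q^{\pm1},t^{\pm1}]$.
Each element of $\Gamma$ is represented by a chain map of this complex.
Hence the alternating sum of the characters of the $H^j$ commutes with
specialisation.

Choose a valuation ring dominating the given specialisation.
The complex provides a $\Gamma$ stable lattice over this ring in the
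generic $H^3$.
By statement \ref{RankOne} and the Brauer--Nesbitt theorem, the reduction
of this lattice contains all composition factors of the specialised $V$.
Its character is that of $H^3-H^2+H^1-H^0$ at the special values.
So each of these factors occurs in $H^3$ or in $H^1$.

If $q,t$ are roots of unity, then $\chi$ has finite image.
Its kernel defines a finite covering of the configuration space with
fundamental group $\hat G$, and such a covering is algebraic.
Project it to the space of $(z,\{p_1,\ldots,p_n\})$.
The fibres are finite coverings of $Y_{n+1,3}$, and $H^*(Y_{n+1,3},\chi)$
is a direct summand of their complex cohomology, compatibly with the
monodromy.
\ep

\end{document}
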